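\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\bseq}{\mathbf{b}}
\newcommand{\dset}{\mathcal{D}}
\newcommand{\dmax}{\delta_{\max}}
\newcommand{\dmin}{\delta_{\min}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bn}{\mathbb{N}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\res}{\operatorname*{Res}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}

\begin{document}

\title[Representation functions of numeration systems]{A short proof of Zhou's theorems on the\\ representation functions of numeration systems}
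\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b_k>0$ satisfy $b_{k+1}/b_k\to\beta>1$, and let $\dset\ni0$ be a finite set of nonnegative real digits. Zhou proved a short-interval bound and log-periodic asymptotic formulas for the number of sums $\sum\delta_kb_k\le x$ with $\delta_k\in\dset$, and continued the associated Dirichlet series meromorphically. We give short, self-contained proofs in the same generality and with the same exponents. The idea is to append random digits after the radix point, which makes the counting function of the geometric base exactly homogeneous. The asymptotic formulas then follow from one comparison of two random variables. The continuation, residues and special values follow from a geometric series and Taylor's formula.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bseq=(b_k)_{k\ge0}$ be positive real numbers with $b_{k+1}/b_k\to\beta>1$, and let $\dset\subset[0,\infty)$ be a finite set with $0\in\dset$ and $q:=|\dset|\ge2$. A \emph{word} is a finitely supported sequence $(\delta_k)_{k\ge0}$ in $\dset$, and its \emph{value} is $\sum_k\delta_kb_k$. Write $r_{\bseq}(\lambda)$ for the number of words of value $\lambda$, and put
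\[
S_{\bseq}(x)=\sum_{\lambda\le x}r_{\bseq}(\lambda),\qquad
\zeta_{\bseq}(s)=\sum_{\lambda>0}r_{\bseq}(\lambda)\lambda^{-s},\qquad
\alpha=\log_\beta q .
\]
The symbols $r_\beta$, $S_\beta$, $\zeta_\beta$ refer to the geometric base $b_k=\beta^k$.

For $\dset=\{0,1,\ldots,q-1\}$, the growth of $S_{\bseq}$ was found by Dumont, Sidorov and Thomas \cite{DST} for linear recurrent bases, and by Feng, Liardet and Thomas \cite{FLT} for $b_k\sim c\beta^k$. Zhou \cite{Z1} treated all $\bseq$ and $\dset$ as above, studied $\zeta_{\bseq}$, and applied the results to questions of Chow and Slattery \cite{CS} on Fibonacci partitions. Recently Zhou \cite{Z2} simplified the proofs for geometric bases with integer $\beta$ and integer digits. The purpose of this paper is to give a simpler argument that covers the general case.

\medskip

Let $\dmax$ and $\dmin$ be the largest and smallest nonzero digits, and let $\delta^*$ be the least distance between two digits. Let $\kappa$ be the largest $u>0$ with
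\begin{equation}\label{kappa}
\dmax\sum_{i\ge1}\beta^{-\lfloor i/u\rfloor}\le\delta^* .
\end{equation}
The sum is nondecreasing and left-continuous in $u$, tends to $0$ with $u$, and exceeds $1$ for $u>1$. So $\kappa$ exists and $0<\kappa\le1$. The profile function of \cite{Z1} is
\begin{equation}\label{psi}
\Psi(x)=\frac{S_\beta(\beta^x)}{q^x}-\sum_{h\ge0}\frac1{q^{h+x+1}}\sum_{\delta\in\dset}\Big(S_\beta(\beta^{h+x})-S_\beta(\beta^{h+x}-\delta/\beta)\Big).
\end{equation}
Our starting point is a closed form for it. Let $\xi_1,\xi_2,\ldots$ be independent and uniformly distributed on $\dset$, and set
\[
X=\sum_{j\ge1}\xi_j\beta^{-j},\qquad F(y)=\Prob(X\le y),\qquad G(y)=\E\, S_\beta(y-X).
\]
Note that $0\le X\le M:=\dmax/(\beta-1)$.

\begin{proposition}\label{prop:G}
The series \eqref{psi} converges absolutely and $\Psi$ has period $1$. For $y>0$,
\[
G(y)=y^\alpha\Psi(\log_\beta y),\qquad G(\beta y)=qG(y).
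\]
Moreover, $G(y)=F(y)$ for $y<\dmin$.
\end{proposition}

The main counting theorem is the following.

\begin{theorem}[{\cite[Theorem 1.4]{Z1}}]\label{thm:count}
Let $\varepsilon>0$. For all sufficiently large $x$ and all $\Delta>0$,
\begin{equation}\label{local}
S_{\bseq}(x)-S_{\bseq}(x-\Delta)\le(1+\Delta)\,x^{(1-\kappa)\alpha+\varepsilon}.
\end{equation}
For each $x\in\br$,
\begin{equation}\label{limit}
\lim_{n\to\infty}q^{-n-x}S_{\bseq}(\beta^xb_n)=\Psi(x).
\end{equation}
If $b_k=\beta^k+O(\beta^{(1-\gamma)k})$ with $0<\gamma\le1$, then
\begin{equation}\label{rate}
x^{-\alpha}S_{\bseq}(x)=\Psi(\log_\beta x)+O\big(x^{-\gamma\kappa\alpha+\varepsilon}\big)\qquad(x\to\infty).
\end{equation}
\end{theorem}

For the theorem on $\zeta_{\bseq}$, put
\[
p_k=\alpha-\frac{2\pi\ri k}{\log\beta},\qquad
\widehat\Psi(k)=\int_0^1\Psi(x)e^{-2\pi\ri kx}\rd x,\qquad
A(t)=\sum_{\delta\in\dset}e^{-\delta t}.
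\]
Write $\log A(t)=\log q+\sum_{h\ge1}L_ht^h$ near $t=0$, and define $c(j)$ by
\begin{equation}\label{cj}
\sum_{j\ge0}c(j)t^j=\exp\Big(\sum_{h\ge1}\frac{L_ht^h}{1-\beta^h}\Big),
\quad\text{that is,}\quad
c(j)=\sum_{\ell_1+2\ell_2+\cdots+j\ell_j=j}\ \prod_{h=1}^j\frac1{\ell_h!}\Big(\frac{L_h}{1-\beta^h}\Big)^{\ell_h}.
\end{equation}
We set $c(u)=0$ for $u\notin\bn_0$.

\begin{theorem}[{\cite[Theorem 1.7]{Z1}}]\label{thm:zeta}
The function $\zeta_\beta$ extends meromorphically to $\bc$. Its poles are simple and lie among the points $p_k-j$ with $j\in\bn_0$ and $k\in\bz$. We have
\begin{align}
\res_{s=p_k-j}\zeta_\beta(s)&=c(j)\,\frac{\Gamma(1+p_k)}{\Gamma(p_k-j)}\,\widehat\Psi(-k),\label{residue}\\
\zeta_\beta(-n)&=(-1)^nn!\,c(n+\alpha)\,\Gamma(1+\alpha)\widehat\Psi(0)-\ind{n=0}\qquad(n\in\bn_0).\label{values}
\end{align}
If $b_k=\beta^k+O(\beta^{(1-\gamma)k})$ with $0<\gamma\le1$, then $\zeta_{\bseq}$ extends meromorphically to $\re(s)>\alpha-\gamma$. Its poles there are simple and lie among the $p_k$, and its residue at $p_k$ is $p_k\widehat\Psi(-k)$.
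\end{theorem}

In \cite{Z1}, the bound \eqref{local} is used to sum \eqref{psi} with an error term, and that error term is used to prove H\"older continuity of $\Psi$. Two separate comparisons with $S_\beta$ then give \eqref{limit} and \eqref{rate}. Here Proposition \ref{prop:G} needs no estimate. It shows that $\Psi$ is a rescaled distribution function, so both formulas are cases of one inequality, Lemma \ref{lem:compare}.

For the zeta function, both \cite{Z1} and \cite{Z2} extract a log-periodic factor from the Laplace transform of $r_\beta$ and take a Mellin transform. They then use the asymptotics of $S_\beta$ to match the Fourier coefficients of that factor with those of $\Psi$. Perturbed bases need a further analysis of the Laplace transform in \cite{Z1}. Our proof of Theorem \ref{thm:zeta} has none of these steps and is independent of Theorem \ref{thm:count}. Replacing $\lambda$ by $\lambda+X$ turns $\zeta_\beta$ into a geometric series, and Taylor's formula undoes the replacement.

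Several ingredients are borrowed. The sparse set of positions in Lemma \ref{lem:small} is Zhou's \cite[Lemma 2.1]{Z1}, and the monotonicity of $q^{-n}S_\beta(\beta^ny)$ in $n$ is used in \cite[Section 2.2]{Z2}. The law of $X$ is a generalized Bernoulli convolution, and describing periodic fluctuations by such a limit measure is an established method; see Grabner and Steiner \cite[Section 3]{GS}. For integers with missing digits, Burnol \cite{B} showed that the normalized residues are generated by the reciprocal of the moment generating function of this law. Undoing an average by Taylor's formula is the device behind the Euler--Maclaurin and Boole formulas; see \cite{BCM}. No result of these papers is assumed below.

\medskip

For completeness we also prove two companion statements, which are not used for the theorems above. The first is proved essentially as in \cite{Z1,Z2}, and we claim no simplification for it. The second gives the coefficients in Theorem \ref{thm:zeta} the explicit form they have in \cite{Z1}.

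\begin{proposition}[{\cite[Theorem 1.3]{Z1}}]\label{prop:int}
Let $\beta\in\bn$ and $\dset\subset\bn_0$ with $\gcd(\dset)=1$. Let $\mu$ be the largest number of digits in one residue class modulo $\beta$. Then $r_\beta(n)\le\mu n^{\log_\beta\mu}$ for $n\in\bn$, and
\[
0\le S_\beta(x)-x^\alpha\Psi(\log_\beta x)\le x^{\log_\beta\mu}\,\frac{\mu}{q-\mu}\sum_{\delta\in\dset}\big(1+\lfloor\delta/\beta\rfloor\big)
\]
for $x\ge1/\beta$. If $\mu=1$, this holds for all $x>0$.
\end{proposition}

\begin{remark}
In \cite{Z1} the range is $x>0$ for every $\mu$. Some restriction is needed when $\mu>1$: as $x\to0$, the middle term tends to $1$ and the right side tends to $0$.
\end{remark}

\begin{proposition}[{cf.\ \cite[Proposition 1.2]{Z1}}]\label{prop:fourier}
For $k\in\bz$,
\[
\widehat\Psi(k)=\frac{(-1)^k\sqrt q}{\Gamma(1+p_{-k})}\int_0^1\prod_{h\in\bz}\left(\frac{A(\beta^{h+w-1/2})}{A(\beta^{h+w+1/2})}\right)^{h+w}e^{2\pi\ri kw}\rd w .
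\]
\end{proposition}

\section{Upper bounds and asymptotics for \texorpdfstring{$S_{\bseq}(x)$}{S(x)}}

This section contains the proofs of Proposition \ref{prop:G}, Theorem \ref{thm:count} and Proposition \ref{prop:int}. Put
\[
Y_n=\sum_{j=1}^n\xi_jb_{n-j},\qquad X_n=\sum_{j=1}^n\xi_j\beta^{-j}.
\]
Thus $Y_n$ is the value of a uniformly random word supported on the positions below $n$. For the geometric base, $Y_n=\beta^nX_n$. A nonzero digit in position $k$ contributes at least $\dmin b_k$, so
\begin{equation}\label{prob}
S_{\bseq}(x)=q^n\,\Prob(Y_n\le x)\qquad\text{if } x<\dmin b_k\text{ for all }k\ge n.
\end{equation}

\subsection{Upper bounds in short intervals}

\begin{lemma}\label{lem:small}
Let $0<u<\kappa$. Then $\Prob(t\le Y_n\le t+1)\ll q^{-un}$, uniformly in $t\in\br$ and $n\ge0$.
\end{lemma}

\begin{proof}
We have $\lfloor i/u\rfloor\ge\lfloor i/\kappa\rfloor$, strictly for large $i$, so \eqref{kappa} is strict at $u$. By continuity there is $\theta\in(1,\beta)$ with
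\[
g:=\delta^*-\dmax\sum_{i\ge1}\theta^{-\lfloor i/u\rfloor}>0 .
\]
Choose $k_0$ such that $b_{k+1}\ge\theta b_k$ and $gb_k>1$ for $k\ge k_0$. Mark the positions $k_i=k_0+\lfloor i/u\rfloor$, $i\ge0$. They are distinct because $u<1$, and at least $u(n-k_0)$ of them lie below $n$.

Suppose that two distinct words agree at all unmarked positions, and let $k_\ell$ be the highest position where they differ. Since $k_\ell-k_{\ell-i}\ge\lfloor i/u\rfloor$, their values differ by at least
\[
\delta^*b_{k_\ell}-\dmax\sum_{i=1}^{\ell}b_{k_{\ell-i}}\ge g\,b_{k_\ell}>1 .
\]
So, given the unmarked digits, at most one choice of the marked digits puts $Y_n$ in $[t,t+1]$. The probability is therefore at most $q^{-u(n-k_0)}$.
\end{proof}

\begin{proof}[Proof of \eqref{local}]
Take the least $n$ satisfying the condition in \eqref{prob}. Since $\log_\beta b_k\sim k$, we have $q^n=x^{\alpha+o(1)}$. Cover $(x-\Delta,x]$ by at most $1+\Delta$ unit intervals. By \eqref{prob} and Lemma \ref{lem:small}, uniformly in $\Delta$,
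\[
S_{\bseq}(x)-S_{\bseq}(x-\Delta)\ll(1+\Delta)q^{(1-u)n}=(1+\Delta)x^{(1-u)\alpha+o(1)} .
\]
Now take $u$ close to $\kappa$.
\end{proof}

\subsection{The profile and the asymptotic formulas}

\begin{proof}[Proof of Proposition \ref{prop:G}]
Separating the $n$ lowest digits of a word from the others gives
\begin{equation}\label{split}
q^{-n}S_\beta(\beta^ny)=\E\,S_\beta(y-X_n).
\end{equation}
Since $X_n\uparrow X$ and $S_\beta$ is nondecreasing and right-continuous, the right side decreases to $G(y)$. Hence $G(\beta y)=qG(y)$.

For $n=1$, \eqref{split} reads $S_\beta(\beta y)=\sum_\delta S_\beta(y-\delta/\beta)$. So the $h$-th term of the series in \eqref{psi} is
\[
q^{-h-x}S_\beta(\beta^{h+x})-q^{-h-1-x}S_\beta(\beta^{h+1+x})\ge0 .
\]
The series telescopes and gives $\Psi(x)=q^{-x}G(\beta^x)$, which has period $1$. Finally, only the zero word has value below $\dmin$ in the geometric base. Thus $S_\beta(y-X)=\ind{X\le y}$ for $y<\dmin$.
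\end{proof}

\begin{lemma}\label{lem:compare}
Let $0<u<\kappa$, and set $b_k=0$ for $k<0$. If $n\ge0$ and $0<y<\dmin\min(T,b_n,b_{n+1},\ldots)$, then
\[
q^{-n}S_{\bseq}(y)=G(y/T)+O(\rho^{u\alpha}),\qquad\text{where }\ \rho=\sum_{j\ge1}\Big|\frac{b_{n-j}}T-\beta^{-j}\Big| .
\]
The implied constant depends only on $\beta$, $\dset$ and $u$.
\end{lemma}

\begin{proof}
Let $I$ be an interval with $\beta^{-m-1}<|I|\le\beta^{-m}$, where $m\in\bn_0$. Since $0\le\beta^m(X-X_m)\le M$, the event $X\in I$ confines $\beta^mX_m$ to an interval of length $1+M$. Lemma \ref{lem:small} for the geometric base bounds its probability by $O(q^{-um})$. Hence
\begin{equation}\label{holder}
\Prob(X\in I)\ll|I|^{u\alpha},
\end{equation}
and this is trivially true for $|I|>1$ as well.

By \eqref{prob} and Proposition \ref{prop:G},
\[
q^{-n}S_{\bseq}(y)=\Prob(Y_n/T\le y/T),\qquad G(y/T)=\Prob(X\le y/T).
\]
Since $|Y_n/T-X|\le\dmax\rho$, these two events can differ only when $|X-y/T|\le\dmax\rho$. Apply \eqref{holder}.
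\end{proof}

\begin{proof}[Proof of \eqref{limit}]
Fix $m\in\bn_0$ with $\beta^{x-m}<\dmin$. Apply Lemma \ref{lem:compare} with $n+m$ in place of $n$, with $y=\beta^xb_n$ and $T=\beta^mb_n$. Its hypothesis holds for large $n$, because $\bseq$ is eventually increasing and $b_{n+m}/T\to1$.

For each $j$ we have $b_{n+m-j}/T\to\beta^{-j}$. For fixed $\theta\in(1,\beta)$ the sequence $b_k\theta^{-k}$ is eventually increasing, so $b_{n+m-j}/T\ll\theta^{-j}$ uniformly in $n$ and $j$. By dominated convergence $\rho\to0$. Hence
\[
q^{-n-m}S_{\bseq}(\beta^xb_n)\to G(\beta^{x-m})=q^{x-m}\Psi(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{rate}]
Let $n$ be the least integer with $2x\le\dmin\beta^n$. Since $b_k\sim\beta^k$, Lemma \ref{lem:compare} applies for large $x$ with $y=x$ and $T=\beta^n\asymp x$. Here
\[
\rho=\beta^{-n}\sum_{-\infty<k<n}|b_k-\beta^k|\ll\beta^{-n}\big(1+n\beta^{(1-\gamma)n}\big)\ll x^{-\gamma}\log x .
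\]
As $q^nG(x/\beta^n)=x^\alpha\Psi(\log_\beta x)$ and $q^n\asymp x^\alpha$, we obtain \eqref{rate} with the error $O\big((x^{-\gamma}\log x)^{u\alpha}\big)$. Taking $u$ close to $\kappa$ completes the proof of Theorem \ref{thm:count}.
\end{proof}

\begin{remark}
For $\beta^x<\dmin$ we have $\Psi(x)=q^{-x}F(\beta^x)$. Together with \eqref{holder} and periodicity, this shows that $\Psi$ is positive, has bounded variation on a period, and is H\"older continuous of every order below $\kappa\alpha$, as in \cite[Proposition 1.1]{Z1}.
\end{remark}

\subsection{Integer bases and digits}

\begin{proof}[Proof of Proposition \ref{prop:int}]
Since $0\in\dset$ and $\gcd(\dset)=1$, we have $\mu<q$. The sum in $r_\beta(n)=\sum_\delta r_\beta((n-\delta)/\beta)$ has at most $\mu$ nonzero terms. By induction on $m\ge0$, it follows that $r_\beta(n)\le\mu^m$ for $n<\beta^m$. Hence $r_\beta(n)\le\mu y^{\log_\beta\mu}$ for $n\le y$, provided that $y\ge1/\beta$, or that $\mu=1$ and $y>0$. By \eqref{psi},
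\[
S_\beta(x)-x^\alpha\Psi(\log_\beta x)=\sum_{h\ge0}q^{-h-1}\sum_{\delta\in\dset}\ \sum_{\beta^hx-\delta/\beta<n\le\beta^hx}r_\beta(n).
\]
The innermost sum has at most $1+\lfloor\delta/\beta\rfloor$ terms, each at most $\mu^{h+1}x^{\log_\beta\mu}$. Summing over $h$ gives the claim.
\end{proof}

\section{The associated zeta functions}

This section contains the proofs of Theorem \ref{thm:zeta} and Proposition \ref{prop:fourier}. From Section 2 we use only Proposition \ref{prop:G}. Write $\sigma=\re(s)$ and $(s)_j=s(s+1)\cdots(s+j-1)$, with $(s)_0=1$.

\subsection{A smoothed zeta function}

The \emph{degree} of a nonzero word is the position of its highest nonzero digit. There are fewer than $q^{n+1}$ words of degree $n$, and in the geometric base their values are $\asymp\beta^n$. So $\zeta_\beta(s)$ converges absolutely for $\sigma>\alpha$, and so does
\[
H(s):=\sum_{\lambda>0}r_\beta(\lambda)\,\E\big[(\lambda+X)^{-s}\big].
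\]

\begin{lemma}\label{lem:H}
We have
\begin{equation}\label{H}
H(s)=\frac1{1-q\beta^{-s}}\sum_{\delta\in\dset\setminus\{0\}}\E\big[(\delta+X)^{-s}\big].
\end{equation}
Thus $H$ is meromorphic on $\bc$, and its poles are simple and lie among the $p_k$. Its residue at $p_k$ is $p_k\widehat\Psi(-k)$, and $H(-m)=-\E[X^m]$ for $m\in\bn_0$.
\end{lemma}

\begin{proof}
Choose one of the $q^n$ words of degree $n$ and leading digit $\delta$, uniformly and independently of $X$. If $\lambda$ is its value, then $\lambda+X$ has the law of $\beta^n(\delta+X)$. So these words contribute $(q\beta^{-s})^n\E[(\delta+X)^{-s}]$ to $H(s)$, and \eqref{H} follows. The expectations in \eqref{H} are entire functions of $s$. The denominator vanishes exactly at the $p_k$, where its derivative is $\log\beta$.

The identity $\beta X=\xi_1+\sum_{j\ge1}\xi_{j+1}\beta^{-j}$ gives $\sum_{\delta\in\dset}\E[(\delta+X)^m]=q\beta^m\E[X^m]$. Removing the term $\delta=0$ and using \eqref{H}, we get $H(-m)=-\E[X^m]$.

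For the residue, put $a=\dmin$ and note that $\sum_{\lambda>0}r_\beta(\lambda)\Prob(\lambda+X\le y)=G(y)-F(y)$. From $z^{-s}=s\int_z^\infty y^{-s-1}\rd y$ and $G(\beta y)=qG(y)$ we obtain, for $\sigma>\alpha$,
\[
H(s)=s\int_a^\infty\frac{G(y)-F(y)}{y^{s+1}}\rd y
=\frac{s}{1-q\beta^{-s}}\int_a^{a\beta}\frac{G(y)}{y^{s+1}}\rd y-s\int_a^\infty\frac{F(y)}{y^{s+1}}\rd y .
\]
The last term is holomorphic for $\sigma>0$. At $s=p_k$, the substitution $y=\beta^x$ shows that the integral over $[a,a\beta]$ equals $\widehat\Psi(-k)\log\beta$.
\end{proof}

\subsection{Continuation of \texorpdfstring{$\zeta_{\bseq}(s)$}{zeta(s)}}

For small $t$,
\[
\E[e^{-tX}]=\prod_{j\ge1}\frac{A(\beta^{-j}t)}q=\exp\Big(\sum_{h\ge1}\frac{L_ht^h}{\beta^h-1}\Big).
\]
This is the reciprocal of the power series in \eqref{cj}. Comparing coefficients gives
\begin{equation}\label{inverse}
\sum_{i+j=m}c(j)\,\frac{\E[(-X)^i]}{i!}=\ind{m=0}\qquad(m\in\bn_0).
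\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:zeta}]
\emph{Continuation and residues.} Fix $N\ge1$. For $0\le j<N$, Taylor's formula gives
\[
(s)_j(\lambda+X)^{-s-j}=\sum_{0\le i<N-j}\frac{(-X)^i}{i!}\,(s)_{i+j}\lambda^{-s-i-j}+O\big(|(s)_N|\lambda^{-\sigma-N}\big).
\]
Since $0\le X\le M$, this is uniform for $\lambda\ge\dmin$ and $s$ in a compact set. Multiply by $c(j)$, take expectations and sum over $j$. By \eqref{inverse},
\[
\lambda^{-s}=\sum_{j<N}c(j)(s)_j\,\E\big[(\lambda+X)^{-s-j}\big]+O\big(|(s)_N|\lambda^{-\sigma-N}\big).
\]
The error term is entire in $s$, because the other terms are. Summing over $\lambda>0$ with the weights $r_\beta(\lambda)$, we find for $\sigma>\alpha$ that
\begin{equation}\label{expansion}
\zeta_\beta(s)=\sum_{j<N}c(j)(s)_jH(s+j)+R_N(s).
\end{equation}
The series $R_N$ of error terms converges locally uniformly for $\sigma>\alpha-N$. In that half-plane it is holomorphic, and it vanishes wherever $(s)_N$ does. As $N$ is arbitrary, Lemma \ref{lem:H} continues $\zeta_\beta$ to $\bc$, with at most simple poles at the points $p_k-j$. Only the $j$-th term of \eqref{expansion} can be singular at $p_k-j$. Its residue is $c(j)(p_k-j)_j\,p_k\widehat\Psi(-k)$, which is \eqref{residue}.

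\smallskip
\emph{Special values.} Take $N>n+\alpha$, so that $R_N(-n)=0$. By Lemma \ref{lem:H} and \eqref{inverse}, the terms $j\le n$ of \eqref{expansion} contribute at $s=-n$
\[
-(-1)^nn!\sum_{j\le n}c(j)\frac{\E[(-X)^{n-j}]}{(n-j)!}=-\ind{n=0}.
\]
For $j>n$, the factor $(s)_j$ vanishes at $-n$ with derivative $(-1)^nn!\,(j-n-1)!$. Such a term can contribute only if $H$ has a pole at $j-n$, which forces $j=n+\alpha$. The residue of $H$ at $\alpha$ is $\alpha\widehat\Psi(0)$, and \eqref{values} follows.

\smallskip
\emph{Perturbed bases.} Let $b_k=\beta^k+O(\beta^{(1-\gamma)k})$. Suppose that a word of degree $n$ has value $\lambda$ in the base $\bseq$ and value $\lambda'$ in the geometric base. Then $\lambda\asymp\lambda'\asymp\beta^n$ and $|\lambda-\lambda'|\ll(n+1)\beta^{(1-\gamma)n}$. So, locally uniformly in $s$,
\[
|\lambda^{-s}-(\lambda')^{-s}|=\Big|s\int_\lambda^{\lambda'}y^{-s-1}\rd y\Big|\ll(n+1)\beta^{-(\sigma+\gamma)n}.
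\]
There are $O(\beta^{\alpha n})$ words of degree $n$. Hence $\zeta_{\bseq}-\zeta_\beta$, summed word by word, is holomorphic for $\sigma>\alpha-\gamma$. Since $\gamma\le1$, this half-plane contains $p_k-j$ only for $j=0$, and there \eqref{residue} equals $p_k\widehat\Psi(-k)$.
\end{proof}

\begin{remark}
If $\beta\in\bn$ and $\dset=\{0,1,\ldots,\beta-1\}$, then $X$ is uniform on $[0,1]$ and $H(s)=1/(s-1)$. In this case \eqref{expansion} is the Euler--Maclaurin expansion of the Riemann zeta function.
\end{remark}

\subsection{The Fourier coefficients of the profile}

\begin{proof}[Proof of Proposition \ref{prop:fourier}]
Define the $1$-periodic function
\[
\Phi(v)=\int_0^\infty y^\alpha\,\Psi(\log_\beta y-v)\,e^{-y}\rd y .
\]
As in \cite[Proposition 3.2]{Z2}, Fubini's theorem gives
\begin{equation}\label{gamma}
\int_0^1\Phi(v)e^{2\pi\ri kv}\rd v=\widehat\Psi(k)\int_0^\infty y^{p_{-k}}e^{-y}\rd y=\Gamma(1+p_{-k})\widehat\Psi(k).
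\end{equation}
On the other hand, Proposition \ref{prop:G} gives, with $t=\beta^v$,
\[
\Phi(v)=q^v\int_0^\infty G(y/t)e^{-y}\rd y=q^v\sum_{\lambda\ge0}r_\beta(\lambda)\,\E[e^{-t(\lambda+X)}]=\lim_{N\to\infty}q^{v-N}\prod_{|h|\le N}A(\beta^{h+v}).
\]
Put $a_h=A(\beta^{h+w-1/2})$. Since $a_{-N}=q+O(\beta^{-N})$ and $a_{N+1}=1+O(\beta^{-N})$,
\[
\prod_{|h|\le N}\Big(\frac{a_h}{a_{h+1}}\Big)^{h+w}=a_{-N}^{\,w-N-1}\,a_{N+1}^{-N-w}\prod_{|h|\le N}a_h\longrightarrow q^{-1/2}\,\Phi(w-1/2).
\]
Substituting $v=w-1/2$ in \eqref{gamma} completes the proof.
\end{proof}

\end{document}
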